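# Inferring Runtime Moments of Probabilistic Integer Programs Without Worst-Case Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modular runtime analysis of Meyer, Hark, and Giesl needs linear ranking functions and worst-case bounds on how often a subprogram is entered. We remove both requirements and bound the $p$-th moment of the runtime for every $0<p<\infty$. Our rule has the optimal constant for $p\le1$ and is optimal up to a factor depending on $p$ for $p>1$. We extend it to multiphase ranking functions that may become negative. It follows that freely multiplying and substituting expected bounds, which is unsound in general, always bounds the median runtime up to a constant factor. Under a local noise condition, it bounds all moments.

## 1 Introduction

Many approaches to automatic complexity analysis bound small program parts and compose the results. The tool KoAT [7] does so by alternating between runtime bounds and size bounds. Meyer, Hark, and Giesl [19] carried this method over to probabilistic programs. Their main theorem turns a linear ranking function $r$ for a subprogram into a global bound of the form

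$$\text{expected runtime}\ \le \sum_{\text{entries}}(\textit{worst-case}\text{ number of entries})\cdot r(\text{expected sizes at the entry}).\tag{1}$$

They show that the worst-case factor cannot be replaced by its expectation, and that expected sizes cannot be substituted into non-linear bounds. The first restriction is severe, since a loop nested in a probabilistic loop can usually be entered arbitrarily often. Their rules for sizes need worst-case bounds too. To our knowledge, (1) has not been strengthened since. The later control-flow refinement [18] transforms the program to which the rule is applied.

We use the same programs (Sect. 2), but work with bounds on $L^p$ norms (Sect. 3). Our main theorem (Sect. 4) covers all $0<p<\infty$ and non-linear ranking functions, uses no worst-case information, and contains (1) as a special case. For $p>1$ it involves two terms that measure the noise of the ranking function. We prove matching lower bounds for every $p$. A variant drops the probabilistic boundedness conditions of [19] and allows multiphase ranking functions. Sect. 5 gives the corresponding rule for sizes.

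Sect. 6 returns to the rule one would like to have, which uses expected bounds everywhere. We show that it always bounds some fractional moment. Under a noise condition it bounds all moments, often up to a factor $1+O(n^{-1/2})$ for inputs of size $n$. We also allow circular dependencies between bounds, up to a sharp threshold.

Sect. 7 discusses related work. Additional examples, the probabilistic tools, and all proofs are in the appendix.

## 2 Probabilistic Integer Programs

A *bound* is a polynomial in the program variables with non-negative coefficients. For a state $s$, we write $b(s)$ for the value of the bound $b$ at the absolute values of the variables. Let $z^+=\max(z,0)$, $\sup\varnothing=0$, and $0\cdot\infty=0$.

**Definition 1 (PIP [19]).** A *probabilistic integer program* has finitely many integer program variables, finitely many locations, and a finite set $\mathcal{GT}$ of *general transitions*. Each $g\in\mathcal{GT}$ has a start location $\ell_g$, a guard, and finitely many branches. A branch has a probability, a target location, and an update. The update sets each variable to a polynomial, or adds to it a sample from a state-dependent integer distribution with finite mean. Guards and updates may use temporary variables. No branch leads to the initial location $\ell_0$, and $g$ is *initial* if $\ell_g=\ell_0$.

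A *configuration* consists of a location, a state, and the branch taken last. In each step, a scheduler selects a general transition $g$ at the current location and values of the temporary variables that satisfy its guard. The scheduler may depend on the history. We call such a selection in a reachable configuration a *move* of $g$. If there is no move, the run has terminated and repeats its last configuration.

For a move and a function $f$ on configurations, $s$ denotes the current state, $f$ the current value, and $f'$ the random value at the successor. A function $\xi$ of the successor is *centered* if $\mathbb E\xi=0$.

We fix a scheduler and an initial state $s_0$, and let $n=\max(1,\max_x|s_0(x)|)$. Constants never depend on the scheduler or on $s_0$.

**Example 2 (Nested Random Walks).** The PIP $\mathcal P_k$ has variables $x_1,\dots,x_k$. Its initial transition $g_0$ leads to $\ell_1$ without changing the state. The transition $g_i$ starts in $\ell_i$ and has the guard $x_i>0$. It decrements $x_i$ with probability $\frac34$ and increments it otherwise. For $i<k$, it also copies the old value of $x_i$ to $x_{i+1}$ and leads to $\ell_{i+1}$, whereas $g_k$ stays in $\ell_k$. For $i\ge2$, a transition $h_i$ with guard $x_i\le0$ returns from $\ell_i$ to $\ell_{i-1}$.

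Each loop passes through all values from its start value down to $1$. So terminating runs from $x_1=n$ use $g_k$ at least $\binom{n+k-1}{k}$ times. Only $g_0$ has a finite worst-case runtime, so (1) can only yield linear bounds. Hence it fails on $\mathcal P_k$ for all $k\ge2$.

## 3 Complexity Bounds

**Definition 3 (Runtime and Size [19]).** The *runtime* $R(g)$ is the number of steps of a run that use $g$, and $R(g,\ell)$ counts those that end in $\ell$. The *size* $S(g,\ell,x)$ is the supremum of $|x|$ directly after the latter steps.

For a bound $b$, the random variable $b[h,\ell]$ results from replacing each $x$ by $S(h,\ell,x)$. Similarly, $b[g]$ results from replacing each $x$ by $\sum_hS(h,\ell_g,x)$, or by $n$ if $g$ is initial. Thus $b(s)\le b[g]$ whenever the run makes a move of $g$ in state $s$.

**Definition 4 (Moment Bounds).** Let $\|X\|_p=(\mathbb E|X|^p)^{1/p}$, and let $\|X\|_\infty$ be the essential supremum. We write $RB_p(g,\ell)$ and $SB_p(g,\ell,x)$ for any upper bounds on $\|R(g,\ell)\|_p$ and $\|S(g,\ell,x)\|_p$.

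The expected bounds of [19] are the case $p=1$, and the worst-case bounds are the case $p=\infty$. Moment bounds can be multiplied and added, because the inequalities of Hölder and Minkowski give

$$\Big\|\prod_{i=1}^mX_i\Big\|_p\le\prod_{i=1}^m\|X_i\|_{p_i}\ \text{ if }\sum_i\tfrac1{p_i}\le\tfrac1p,\qquad \Big\|\sum_{i=1}^mX_i\Big\|_p\le m^{(1/p-1)^+}\sum_{i=1}^m\|X_i\|_p.\tag{2}$$

The expectation of a product is then bounded by higher moments of its factors. So we need rules that produce higher moments.

## 4 Computing Runtime Bounds

Sect. 4.1 introduces our ranking functions, Sect. 4.2 presents the main theorem, and Sect. 4.3 treats multiple phases.

### 4.1 Probabilistic Ranking Functions

Let $\mathcal{GT}_>\subseteq\mathcal{GT}_{\rm ni}$ be sets of non-initial general transitions. Put $\delta_g=1$ for $g\in\mathcal{GT}_>$ and $\delta_g=0$ otherwise.

**Definition 5 (PRF, Noise Bounds).** A *probabilistic ranking function* is a function $r\ge0$ on configurations, with a bound $\bar r_\ell$ satisfying $r\le\bar r_\ell(s)$ in each location $\ell$, such that every move of every $g\in\mathcal{GT}_{\rm ni}$ satisfies $\mathbb Er'\le r-\delta_g$. Equivalently, each such move has a number $a\ge\delta_g$ and a centered $\xi$ with

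$$r'\le r-a+\xi.\tag{3}$$

Bounds $\kappa_g,\nu_g$ are *$q$-noise bounds* if $a$ and $\xi$ can always be chosen with $\|\xi\|_q^2\le a\,\kappa_g(s)+\nu_g(s)$.

So $\kappa_g$ measures noise that is accompanied by an expected decrease, and $\nu_g$ measures the remaining noise.

The *probabilistic linear ranking functions* (PLRFs) of [19] are linear in each location and satisfy $\mathbb Er'\le r-\delta_g$. They also have two boundedness conditions. After a move of $\mathcal{GT}_>$, one must have $r'\ge0$. In any other move of $\mathcal{GT}_{\rm ni}$, $r'$ must be non-negative for all successors or negative for all successors.

**Lemma 6 (Obtaining PRFs and Noise Bounds).**

(a) *If $r$ is a PLRF, then $r^+$ is a PRF, where $\bar r_\ell$ results from taking the absolute values of the coefficients.*

(b) *Let $r$ be a PRF and $b$ a bound. Suppose that in all moves of $g$, every successor has probability at least $\pi>0$ and $r'\le r-\delta_g+b(s)$. Then for all $q$ one can take $\kappa_g=\delta_g(b/\pi)^2$ and $\nu_g=(1-\delta_g)(b/\pi)^2$.*

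So in programs without sampling, only the *increases* of $r$ matter for the noise.

**Example 7 (PRFs).** In $\mathcal P_k$, the function $2x_i^+$ is a PRF for $\mathcal{GT}_>=\{g_i\}$ and $\mathcal{GT}_{\rm ni}=\{g_i,\dots,g_k,h_{i+1},\dots,h_k\}$. For $g_i$ we take $a=1$ and $\xi\in\{-1,3\}$, so $\kappa_{g_i}=9$. All other noise bounds are $0$.

### 4.2 Inferring Runtime Bounds

Let $\mathcal E$ be the set of *entries*. These are the pairs $(h,\ell)$ where $h\notin\mathcal{GT}_{\rm ni}$ has the target $\ell$ and some transition of $\mathcal{GT}_{\rm ni}$ starts in $\ell$. We define

$$T=\sum_{g\in\mathcal{GT}_>}R(g),\qquad J=\sum_{(h,\ell)\in\mathcal E}R(h,\ell)\,\bar r_\ell[h,\ell],$$

$$K=\sum_{g\in\mathcal{GT}_{\rm ni}}\kappa_g[g],\qquad V=\sum_{g\in\mathcal{GT}_{\rm ni}}R(g)\,\nu_g[g].$$

**Theorem 8 (Runtime Bounds).** *Let $r$ be a PRF.*

(a) *For $0<p\le1$, we have $\|T\|_p\le\frac1p\|J\|_p$.*

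(b) *For $1\le p<\infty$ and $2p$-noise bounds, we have*
$$\|T\|_p\le L+2\sqrt{DL}+4D,\qquad\text{where }L=\|J\|_p+2\sqrt p\,\|\sqrt V\|_p\text{ and }D=p\|K\|_p.$$

With other constants depending on $p$, $\max(2,p)$-noise bounds suffice in (b), see App. C.1. As $J$, $K$, and $V$ are polynomials in runtimes and sizes, (2) turns Thm. 8 into a rule on moment bounds.

**Corollary 9 (Expected Runtime Bounds).** *Let all $\bar r_\ell$ have degree at most $m$, where $m\ge1$.*

(a) *For all $u,v\in[1,\infty]$ with $\frac1u+\frac1v=1$,*
$$\mathbb ET\le\sum_{(h,\ell)\in\mathcal E}RB_u(h,\ell)\cdot\bar r_\ell\big(SB_{mv}(h,\ell,\cdot)\big).$$

(b) *If $m=1$, then*
$$\|T\|_{1/2}\le2|\mathcal E|\sum_{(h,\ell)\in\mathcal E}RB_1(h,\ell)\cdot\bar r_\ell\big(SB_1(h,\ell,\cdot)\big).$$

By Lemma 6(a), the main theorem of [19] is the case $u=\infty$, $v=m=1$ of part (a). The sum in (b) is the expression that [19] shows to be unsound as a bound on $\mathbb ET$.

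**Theorem 10 (Optimality).** *The following holds already for PRFs obtained from PLRFs.*

(a) *For each $p\le1$, the factor $\frac1p$ in Thm. 8(a) cannot be decreased.*

(b) *For each $p>1$ there is a $c_p>0$ such that for all $j,k,v>0$, some PIP satisfies*
$$\|J\|_p\le j,\quad\|K\|_p\le k,\quad\|\sqrt V\|_p\le v,\quad\text{and}\quad\|T\|_p\ge c_p(j+k+v).$$
*There is also a PIP with constant $J$ and $\|T\|_p=\infty$.*

(c) *Cor. 9(b) fails for every exponent larger than $\frac12$, whatever constant is used.*

### 4.3 Multiphase Ranking Functions Without Boundedness

A classical ranking function only has to be non-negative *before* a decreasing step. This also suffices in the probabilistic case, if one pays for the noise at every entry. We show this for the nested form [16] of multiphase ranking functions [6], which KoAT uses for non-probabilistic programs [12].

**Definition 11 (Multiphase PRF).** A *$d$-phase PRF* with $q$-noise bounds $\kappa_g,\nu_g$ consists of real-valued functions $r_1,\dots,r_d$ on configurations, with bounds $\bar r_\ell$ such that all $r_i\le\bar r_\ell(s)$ in location $\ell$. Put $r_0=0$. We require $r_d\ge0$ before every move of $\mathcal{GT}_>$. Moreover, every move of $g\in\mathcal{GT}_{\rm ni}$ must have centered $\xi_1,\dots,\xi_d$ with
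$$r_i'\le r_i+\delta_g(r_{i-1}-1)+\xi_i\qquad\text{and}\qquad\|\xi_i\|_q^2\le\delta_g\kappa_g(s)+\nu_g(s).$$

**Theorem 12 (Multiphase Runtime Bounds).** *Let $1\le p<\infty$ and $N=\sum_{(h,\ell)\in\mathcal E}R(h,\ell)$. For a $d$-phase PRF with $2p$-noise bounds,*
$$\|T\|_p\le2d\,\|J+N\|_p+12\sqrt{d^3p}\,\|\sqrt{NV}\|_p+36\,d^3p\,\|NK\|_p.$$

For $p=d=1$, each of the three terms is attained up to a constant factor (Ex. 22).

**Example 13 (Two Phases).** Consider a loop with guard $x\ge0$ that adds $y$ to $x$, and then decrements $y$ with probability $\frac34$ and increments it otherwise. The functions $r_1=2y+1$ and $r_2=2x$ form a 2-phase PRF with $\kappa=9$ and $\nu=0$. Neither is bounded from below. Thm. 12 gives $\|T\|_p=O(n)$ for all $p<\infty$.

## 5 Computing Size Bounds

Our rule for sizes handles resets, increments, and noise. It also exploits an expected decrease.

**Definition 14 (Size Function).** A *size function* is a function $f\ge0$ on configurations whose initial value is at most $f_0(n)$, for a polynomial $f_0$ with non-negative coefficients. For each $g\in\mathcal{GT}$ it has bounds $b_g,e_g$ and a number $\delta_g\in\{0,1\}$, such that every move of $g$ has a centered $\xi$ with
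$$f'\le\max(f,b_g(s))+e_g(s)-\delta_g+\xi.$$
It has *$q$-noise bounds* $\nu_g$ if always $\|\xi\|_q^2\le\nu_g(s)$. It is *additive* if always $\delta_g=0$ and $e_g(s)+\xi\ge0$. It *covers* $S(g,\ell,x)$ if $|x|\le f$ after each $g$-step into $\ell$.

For example, $f=|x|$ is additive if $e_g$ bounds the expected absolute change of $x$, as the local change bounds of [19] do. Let $F$ be the supremum of $f$ along the run, so $F$ dominates all covered sizes. Let
$$I=f_0(n)+\sum_{g\in\mathcal{GT}}\big(b_g[g]+R(g)\,e_g[g]\big).$$

**Theorem 15 (Size Bounds).** *Let $f$ be a size function.*

(a) *If $f$ is additive and $0<p\le1$, then $\|F\|_p\le\frac1p\|I\|_p$.*

(b) *If $p\ge1$ and $f$ has $q$-noise bounds with $4p\le q<\infty$, then*
$$\|F\|_p\le\|I\|_p+9\sqrt p\sum_{g:\,\delta_g=0}\Big\|\sqrt{R(g)\,\nu_g[g]}\Big\|_p+3\sum_{g:\,\delta_g=1}\big\|R(g)^{1/q}(1+q\,\nu_g[g])\big\|_p.$$

**Example 16 (Alternating Runtime and Size Bounds).** In $\mathcal P_k$, the function $2|x_i|$ is a size function with $\delta_{g_i}=1$, $\nu_{g_i}=9$, and $b_{g_{i-1}}=2x_{i-1}$ for $i\ge2$. All other parameters of transitions are $0$. Let $F_i$ be its supremum. We show by induction on $i$ that $\|R(g_i)\|_p=O(n^i)$ and $\|F_i\|_p=O(n)$ for all $p<\infty$.

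The PRF of Ex. 7 has $J\le2n$ for $i=1$ and $J\le R(g_{i-1})F_{i-1}$ for $i\ge2$. So (2) and Thm. 8(b) give the first claim. Next, $I\le2n+2F_{i-1}$ with $F_0=0$, so Thm. 15(b) with $q=\max(4p,k)$ gives the second claim. As $R(h_i)\le R(g_{i-1})$, the expected runtime of $\mathcal P_k$ is $O(n^k)$, which is tight by Ex. 2.

## 6 Combining Runtime and Size Bounds

We first consider derivations that use only expected values (Sect. 6.1), and then circular derivations (Sect. 6.2).

### 6.1 Using Expected Bounds Everywhere

**Definition 17 (Naive Derivation).** A *naive derivation* assigns polynomials in $n$ to runtimes and sizes. It starts by assigning $1$ to the runtimes of the initial transitions. Each step takes the expression $J$ of a PRF or the expression $I$ of an additive size function, and replaces all runtimes and sizes in it by polynomials assigned earlier. Here $R(h,\ell)$ is treated as $R(h)$. The result is assigned to the runtimes of $\mathcal{GT}_>$ or to the covered sizes, respectively.

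The derivation is *tame* if for every $2\le q<\infty$, its PRFs have $q$-noise bounds with constant $\kappa_g$ and $\nu_g=0$, and its size functions have $q$-noise bounds $\nu_g=c_qe_g^2$ for a constant $c_q$.

A naive derivation ignores all correlations. For PIPs without sampling, it is tame if each PRF increases by at most a constant in steps of $\mathcal{GT}_>$ and does not increase in the other steps of $\mathcal{GT}_{\rm ni}$. This follows from Lemma 6(b). The condition on size functions is automatic for such PIPs, as a centered $\xi\ge-e_g(s)$ satisfies $|\xi|\le e_g(s)/\pi$.

**Theorem 18 (Soundness of Naive Derivations).** *Let a naive derivation assign $B(n)$ to a runtime or size $X$.*

(a) *There are $p>0$ and $C$ with $\|X\|_p\le C\,B(n)$. In particular, $X$ is almost surely finite and its median is $O(B(n))$.*

(b) *If the derivation is tame, then $\|X\|_p=O(B(n))$ for every $p<\infty$.*

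(c) *Suppose in addition that each PRF with non-zero noise yields a non-constant polynomial, and that the polynomial used for $R(g)$ is non-constant whenever $g$ has non-zero noise in a size function. Then $\|X\|_p\le(1+O(n^{-1/2}))\,B(n)$ for every $p<\infty$.*

Without either the condition on $\kappa_g$ or the condition on $\nu_g$ for PRFs, $\mathbb EX$ can be infinite (Ex. 21 and 23).

### 6.2 Circular Dependencies

If an inner loop perturbs the ranking function of an outer loop, their runtime bounds depend on each other. To resolve such cycles, we use that Thm. 8, 12, and 15 also hold at every *horizon* $t$, that is, when runtimes and sizes are computed from the first $t$ steps only.

Write $X\preceq\Phi$ if for every $1\le p<\infty$ there is a $C_p$ with $\|X\|_p\le C_p\|\Phi\|_p$ at all horizons. Suppose that the same noise bounds work for all $q$, up to factors depending on $q$. Then each of the three theorems yields such a relation, where $\Phi$ is a finite sum of monomials in $n$, runtimes, and sizes, with non-negative real exponents. In Thm. 15(b), the exponent $1/q$ can be replaced by any fixed $\varepsilon>0$.

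**Theorem 19 (Circular Derivations).** *Let $X_1,\dots,X_m$ be runtimes and sizes with $X_i\preceq\Phi_i(n,X_1,\dots,X_m)$ for such sums $\Phi_i$. Assume that every cycle of the relation "$X_j$ occurs in $\Phi_i$" contains a runtime. Suppose there are weights $w_i>0$ and degrees $d_i\ge0$ such that every monomial $n^c\prod_jX_j^{a_j}$ of $\Phi_i$ satisfies*
$$\sum_ja_jw_j<w_i\qquad\text{and}\qquad c+\sum_ja_jd_j\le d_i.$$
*Then $\|X_i\|_p=O(n^{d_i})$ for all $i$ and all $p<\infty$.*

**Example 20 (Noise From an Inner Loop).** Let $X_1$ and $X_2$ count the outer and inner iterations of the following program.

```
z := 0
while x > 0:
    x := x - 1;  z := z + 1;  y := E
    while x > 0 and y > 0:
        y := y - 1
        x := x + 1 or x := x - 1, with probability 1/2 each
```

The PRF $x^+$ yields $X_1\preceq n+\sqrt{X_2}$. If `E` is a further input variable, then $X_2\le nX_1$. The weights $(2,3)$ and degrees $(1,2)$ then give $\|X_2\|_p=O(n^2)$ for all $p<\infty$.

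If `E` is $\gamma z$, then $X_2\le\gamma X_1^2$, and the weights $(1,2)$ satisfy the condition with "$\le$" instead of "$<$". Here the expected runtime is finite for $\gamma=1$ and infinite for $\gamma=2$ (Ex. 23). So the strict inequality in Thm. 19 is necessary, and at the threshold the exponents alone do not determine the answer.

## 7 Related Work and Conclusion

*Related Work.* We build on [19], from which we take the decomposition of runs into visits of a subprogram. The case $p=1$ of Thm. 8(a) is implicit in their proof for PLRFs. The counting argument for Thm. 12 adapts the non-probabilistic ones in [6,12]. In [18] it is noted that the improvements of [12] had not been transferred to probabilistic programs, and control-flow refinement is then transferred.

The tools of [5,20] handle many nested probabilistic loops by backward reasoning with polynomial templates. Higher moments are inferred in [15,24] from certificates with one component per moment. In our approach, one ranking function per subprogram serves for all moments.

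Lexicographic ranking supermartingales yield polynomial expected runtimes if the expected increase of their components is bounded in terms of the input [1]. Modular rules [13] and weaker non-negativity conditions [9,23] have been studied for almost sure termination. Finite expected runtime is not compositional in general [14]. This motivated the asymptotic estimates in probability for vector addition systems in [2,3], which are close in spirit to Thm. 18(a).

For a single stochastic process, moment bounds under drift conditions are classical [4,21]. Our probabilistic tools come from the martingale inequalities in [8,10,17,22]. The factor $\frac1p$ and its sharpness for abstract processes are due to [10,11,25], and the proof of Thm. 10(a) realizes a discrete version of the example in [11] as a PIP.

*Conclusion.* Modular analysis of probabilistic integer programs needs neither worst-case bounds nor linear ranking functions. Local noise bounds suffice to compute and compose all moments, and the dependence of Thm. 8 on the noise is optimal up to constants. We have not implemented the rules, and we have shown the optimality of Thm. 12 only for $p=d=1$.

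# Appendix

App. A contains further examples, App. B the martingale inequalities, and App. C the proofs.

## A Additional Examples

A *countdown* is a loop that decrements a variable while it is positive.

**Example 21 (Doubling).** Let $0<\theta<\frac12$ and $1\le m\le\infty$. The program sets $x$ to $1$. While $x\le m$, a transition $g$ doubles $x$ with probability $\theta$ and leaves the loop otherwise. Then $x$ is counted down. Let $\mathcal{GT}_>$ be the countdown and let $\mathcal{GT}_{\rm ni}$ contain all non-initial transitions.

With $\beta=2/(1-2\theta)$, take $r=\beta x$ in the first loop and $r=x$ in the second. For $g$, we have $a=r-\mathbb Er'=(1+\theta)x$ and $|r'-\mathbb Er'|\le2\beta x$. So $\kappa_g=4\beta^2x$, and all other noise bounds are $0$. Since $T$ is the largest value of $x$,
$$J=\beta,\qquad V=0,\qquad4\beta^2T\le K\le8\beta^2T.$$
Moreover, $\mathbb P(T\ge2^i)=\theta^i$ whenever $2^{i-1}\le m$. If $2^p\theta>1$, then $\|T\|_p$ tends to infinity with $m$ and is infinite for $m=\infty$.

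Now let $m=\infty$ and $\theta=\frac13$. Count the steps of the countdown in a variable $y$ that is initialized to $0$, and append a loop with $y^2$ iterations. A naive derivation assigns a constant to this loop, but its expected runtime is $\mathbb ET^2=\infty$.

**Example 22 (The Terms of Thm. 12).** Let $p=d=1$ and $r_1=x$. A deterministic outer loop enters one of the following subprograms $N$ times.

- Enter with $x=m$ and decrement $x$ while $x\ge0$. Then $T=J+N$ and $K=V=0$.
- Enter with $x=0$ and, while $x\ge0$, subtract $m$ with probability $\frac1m$. Then $J=V=0$, $K=m$, and $\mathbb ET=NK$.
- Enter with $x=0$, add $\pm m$ with equal probabilities, and count $x$ down. Then $J=K=0$, $V=Nm^2$, and $\mathbb ET=\frac12\sqrt{NV}$.

**Example 23 (The Threshold).** Consider Ex. 20 with `E` $=\gamma z$ and initial value $x_0\ge2$ of $x$. A naive derivation assigns a quadratic polynomial to $X_2$. It violates tameness only by $\nu_g=1$ for the inner loop in the PRF $x^+$. Let $M$ be the sum of the random steps $\pm1$, so $x=x_0-X_1+M\ge0$. At every horizon, $\mathbb EM=0$ and $\mathbb EM^2=\mathbb EX_2$. Hence $\mathbb EX_1\le x_0$ and $\mathbb EX_1^2\le x_0^2+\mathbb EX_2$.

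For $\gamma=1$, we have $2X_2\le X_1^2+X_1$. This gives $\mathbb EX_2\le x_0^2+x_0$ at every horizon, and thus for full runs.

For $\gamma=2$, assume $\mathbb EX_2<\infty$. Then $M$ is bounded in $L^2$, so both identities hold for full runs. The program terminates almost surely with $x=0$, so $X_1=x_0+M$. Thus $\mathbb EX_1=x_0$ and $\mathbb EX_1^2=x_0^2+\mathbb EX_2$. Every inner loop except the last runs until $y=0$, so $X_2\ge X_1^2-X_1$. Taking expectations yields $0\ge x_0^2-x_0$, a contradiction.

## B Preliminaries from Probability Theory

Let $\mathcal F_t$ be generated by the run up to step $t$. A process $(W_t)$ is *predictable* if $W_t$ is $\mathcal F_{t-1}$-measurable. The move made in step $t$ is predictable. Each $\mathcal F_t$ is generated by a countable partition, and conditional expectations are taken on its atoms. We use the following known results.

**Lemma 24 (Known Inequalities).**

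(a) [22, Prop. 2.1] *For $2\le q<\infty$, $x\in\mathbb R$, and centered $\xi$, we have $\|x+\xi\|_q^2\le x^2+(q-1)\|\xi\|_q^2$.*

(b) [17], see also [11]. *Let $Y\ge0$ be adapted and $W$ predictable and non-decreasing, with $Y_0=W_0=0$. If $\mathbb EY_\tau\le\mathbb EW_\tau$ for all bounded stopping times $\tau$, then $\mathbb E\max_{i\le t}Y_i^\theta\le3\,\mathbb EW_t^\theta$ for $0<\theta\le\frac12$.*

(c) [8] *Let $M_t=\sum_{i\le t}\xi_i$ be a martingale. For $1<p<\infty$, we have $\|(\sum_{i\le t}\xi_i^2)^{1/2}\|_p\le C_p\|M_t\|_p$. For $2\le p<\infty$, we have*
$$\mathbb E|M_t|^p\le C_p\Big(\mathbb E\Big(\sum_{i\le t}\mathbb E[\xi_i^2\mid\mathcal F_{i-1}]\Big)^{p/2}+\sum_{i\le t}\mathbb E|\xi_i|^p\Big).$$

All our upper bounds rest on the next lemma. Part (a) is known [10,11], and the proof is in the style of Garsia's [10]. The weights $u_t$ are needed for Thm. 12.

**Lemma 25 (Domination).** *Let $k\ge1$. Let $Y\ge0$ be adapted, and let $W$ and $u\ge1$ be predictable and non-decreasing. Assume that all three are finite, that $Y_0=W_0=0$, and that*
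$$\mathbb E[Y_t^k\mid\mathcal F_{t-1}]\le\big(Y_{t-1}+u_t(W_t-W_{t-1})\big)^k\quad\text{for all }t\ge1.$$

(a) *If $k=1$ and $u=1$, then $\|Y_t\|_p\le\frac1p\|W_t\|_p$ for $0<p\le1$.*

(b) *We have $\|u_tY_t\|_{k/2}\le2\|u_t^2W_t\|_{k/2}$.*

(c) *If $u=1$, then $\mathbb E\max_{i\le t}Y_i^{k/4}\le3\,\mathbb E(2W_t)^{k/4}$.*

*Proof.* By induction, $W_t=0$ implies $Y_t=0$ almost surely. For $0<j<k$, let $U(y,w)=y^kw^{j-k}$ with $U(0,0)=0$, and let $U_t=U(Y_t,W_t)$. With $\rho=(y+uh)/(u(w+h))$, we have
$$\frac{d}{dh}U(y+uh,w+h)=u^k(w+h)^{j-1}\big(k\rho^{k-1}-(k-j)\rho^k\big).$$
Put $c=\frac1j\sup_{\rho>0}(k\rho^{k-1}-(k-j)\rho^k)$. Integrating over $0\le h\le W_t-W_{t-1}$ and using predictability gives
$$\mathbb E[U_t\mid\mathcal F_{t-1}]\le U_{t-1}+c\,u_t^k(W_t^j-W_{t-1}^j).$$
Since $u$ is non-decreasing, summation yields $\mathbb EU_t\le c\,\mathbb E[u_t^kW_t^j]$.

(a) The case $p=1$ is immediate. For $j=p<1$ we have $c=\frac1p$, and Hölder's inequality gives
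$$\mathbb EY_t^p=\mathbb E\big[U_t^pW_t^{p(1-p)}\big]\le(\mathbb EU_t)^p(\mathbb EW_t^p)^{1-p}\le p^{-p}\,\mathbb EW_t^p.$$

(b) For $j=k/2$ we have $c=\sup_\rho\rho^{k-1}(2-\rho)\le2^k$. By Cauchy–Schwarz,
$$\mathbb E(u_tY_t)^{k/2}\le(\mathbb EU_t)^{1/2}\big(\mathbb E[u_t^kW_t^{k/2}]\big)^{1/2}\le2^{k/2}\,\mathbb E(u_t^2W_t)^{k/2}.$$

(c) The hypothesis is preserved by stopping, so (b) gives $\mathbb EY_\tau^{k/2}\le\mathbb E(2W_\tau)^{k/2}$ for bounded $\tau$. Now apply Lemma 24(b) with $\theta=\frac12$. ∎

Let $M_t=\sum_{i\le t}\xi_i$, where each $\xi_i$ is centered given $\mathcal F_{i-1}$ and has finite conditional $L^{2p}$ norm $\sigma_i$, for some $p\ge1$. By Lemma 24(a), Lemma 25 applies to $Y=M^2$, $k=p$, $u=1$, and $W_t=2p\sum_{i\le t}\sigma_i^2$. Part (b) then gives

$$\|M_t\|_p\le2\sqrt p\,\Big\|\Big(\sum_{i\le t}\sigma_i^2\Big)^{1/2}\Big\|_p.\tag{4}$$

## C Proofs

We prove Thm. 8, 12, and 15 at a fixed horizon $t$. The statements for full runs follow by monotone convergence.

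### C.1 Proofs for Sect. 4

*Proof of Lemma 6.* (a) If $r'\ge0$ for all successors, then $\mathbb E(r')^+=\mathbb Er'\le r^+-\delta_g$. Otherwise $\delta_g=0$ and $r'<0$ for all successors, so $\mathbb E(r')^+=0\le r^+$.

(b) Let $\Delta=r'-r+\delta_g$. Since $\mathbb E\Delta\le0\le b(s)$, some convex combination $\xi$ of $\Delta$ and $b(s)$ is centered. We have $\Delta\le\xi\le b(s)$, so (3) holds with $a=\delta_g$. As $\xi$ is centered and each of its values has probability at least $\pi$, we also have $\xi\ge-b(s)/\pi$. ∎

*Proof of Thm. 8.* A *visit* is a maximal block of consecutive steps from $\mathcal{GT}_{\rm ni}$. Since $\mathcal{GT}_{\rm ni}$ contains no initial transition, each visit directly follows an $h$-step into $\ell$ for an entry $(h,\ell)$.

Let $a_i$ and $\xi_i$ be the quantities from (3) for step $i$, with $a_i=\xi_i=0$ outside visits. Let $A_t$ and $M_t$ be their sums up to step $t$. Let $W_t$ be the sum of the initial values of $r$ over all visits whose first step is among the steps $1,\dots,t$. Then $A$ and $W$ are predictable and non-decreasing. Summing (3) over each visit and using $r\ge0$ gives

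$$T\le A_t\le W_t+M_t\qquad\text{and}\qquad W_t\le J.\tag{5}$$

(a) Apply Lemma 25(a) to the non-negative process $Y=W+M$.

(b) We may assume $L,D<\infty$. For $m>0$, let $\tau$ be the first $i<t$ with $A_{i+1}>m$, or $t$ if there is none. Then $\tau$ is a stopping time and $z=\|A_\tau\|_p\le m$. The noise bounds give $\sum_{i\le\tau}\sigma_i^2\le KA_\tau+V$. By (5), by (4) for the stopped process, and by Cauchy–Schwarz,
$$z\le\|J\|_p+2\sqrt p\,\big(\|\sqrt V\|_p+\|\sqrt{KA_\tau}\|_p\big)\le L+2\sqrt{Dz}.$$
Hence $\sqrt z\le\sqrt D+\sqrt{D+L}\le2\sqrt D+\sqrt L$, and therefore $z\le L+2\sqrt{DL}+4D$. As $m\to\infty$, $A_\tau$ increases to $A_t\ge T$.

Finally, let $\sigma_i$ be the conditional $L^{\max(2,p)}$ norm instead. Then (4) still holds with another constant. For $p\le2$, apply Lemma 25(a) to $Y=M^2$ with exponent $p/2$. For $p\ge2$, use Lemma 24(c) and $\sum\sigma_i^p\le(\sum\sigma_i^2)^{p/2}$. This proves the remark after the theorem. ∎

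*Proof of Cor. 9.* By (2), $\|\bar r_\ell[h,\ell]\|_v\le\bar r_\ell(SB_{mv}(h,\ell,\cdot))$. Apply Thm. 8(a) with $p=1$ for (a) and with $p=\frac12$ for (b), and bound $\|J\|_p$ by (2). ∎

*Proof of Thm. 10.* In all the following programs, $\mathcal{GT}_>$ is a countdown.

(a) For $p=1$, a single countdown has $T=J$. For $p<1$, consider a program with at most $m$ rounds. In round $i$ it enters the subprogram with $x=0$. There, it adds to $x$ a sample that equals $m_i=\lceil i/p\rceil$ with probability $1/m_i$ and is $0$ otherwise. If $x>0$ (a *success*), it moves on to count $x$ down and stops. Otherwise it leaves the subprogram for the next round.

Take $r=1$ before the sampling and $r=x$ afterwards. Then $J$ is the number of rounds, and $T\ge J/p$ on success. Round $i\le m$ is reached with probability $\prod_{l<i}(1-1/m_l)=\Theta(i^{-p})$, since $m_l\ge2$ and $1/m_l=p/l+O(l^{-2})$. So the successful runs contribute $\sum_{i\le m}\Theta(1/i)=\Theta(\log m)$ to $\mathbb EJ^p$, and the other runs contribute $O(1)$. Thus $\liminf_{m\to\infty}\|T\|_p/\|J\|_p\ge\frac1p$.

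(b) For each $Q\in\{J,K,\sqrt V\}$ we give programs indexed by $m$ such that $\|Q\|_p$ is finite and tends to infinity, the norms of the other two quantities stay bounded, and $\|T\|_p\ge c\|Q\|_p$ with $c>0$ depending only on $p$.

- For $Q=J$, count down from $m$. Then $T=J=m$ and $K=V=0$.
- For $Q=K$, use Ex. 21 with $2^{-p}<\theta<\frac12$. Its case $m=\infty$ proves the last sentence of (b).
- For $Q=\sqrt V$, start at $x=1$, take fair steps $\pm1$ until $x\in\{0,m\}$, and count $x$ down. With $r=x$, we have $J=1$ and $K=0$, and $V$ is the number of fair steps. Here $T=m$ with probability $\frac1m$ and $T=0$ otherwise. Lemma 24(c) gives $\|\sqrt V\|_p\le C_p\|T-1\|_p\le2C_p\|T\|_p$. Since $\|T\|_p=m^{1-1/p}\to\infty$, Thm. 8(b) implies $\|\sqrt V\|_p\to\infty$.

Given $j,k,v$, choose the family that belongs to the largest of them. Let the initial transition enter the program with probability $\varepsilon$ and stop otherwise. As $T,J,K,V$ vanish on the stopped runs, all four norms are multiplied by $\varepsilon^{1/p}$. For large $m$, we can choose $\varepsilon$ with $\|Q\|_p=\max(j,k,v)$, and the other two norms then tend to $0$. The claim follows with $c_p=c/3$.

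(c) We modify an example from [19]. With probability $\frac1m$, the program runs an outer loop that enters a countdown from $m$ exactly $m$ times. Otherwise it stops. The expected number of entries and the expected size at the entry are both $1$, but $\|T\|_p=m^{2-1/p}$. ∎

*Proof of Thm. 12.* Number the visits $v=1,2,\dots$. Let $M_{v,i}$ be the running sum of the variables $\xi_i$ of phase $i$ within visit $v$. It is $0$ before the visit and constant after it. Let $\mu_v\ge0$ be the largest value that any of $M_{v,1},\dots,M_{v,d}$ takes up to the horizon.

*A single visit.* Let $\beta$ be $\mu_v$ plus the value of $\bar r_\ell(s)$ at the start of visit $v$. Let $\rho_i(m)$ be the value of $r_i$ just before the $(m+1)$-th step from $\mathcal{GT}_>$ in this visit, if that step exists. Def. 11 gives $\rho_i(m)\le\beta+\sum_{l<m}(\rho_{i-1}(l)-1)$ with $\rho_0=0$. Using $\sum_{l<m}\binom lj=\binom m{j+1}$, induction on $i$ yields
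$$\rho_i(m)\le\sum_{j=0}^{i-1}\left(\beta\binom mj-\binom m{j+1}\right).$$
If $m>d\beta+d-1$, then $\binom m{j+1}=\frac{m-j}{j+1}\binom mj>\beta\binom mj$ for all $j<d$. This contradicts $\rho_d(m)\ge0$. So the visit has at most $d(\beta+1)$ steps from $\mathcal{GT}_>$, and

$$T\le d\Big(J+N+\sum_v\mu_v\Big).\tag{6}$$

*The sum of the maxima.* Let $H_{v,i}$ be the running maximum of $M_{v,i}$ minus its current value. A step of visit $v$ changes it to $(H_{v,i}-\xi_i)^+$. Define
$$Y=\sum_v\sqrt v\sum_{i=1}^d\big(M_{v,i}^2+H_{v,i}^2\big).$$
Let $u_t$ be the square root of the number of visits begun by step $t$, or $1$ if there is none. Let $W_t$ be $4dp$ times the sum of $\delta_g\kappa_g(s)+\nu_g(s)$ over all steps in visits up to $t$. Then $u_t^2W_t\le4dp\,N(KT+V)$.

A step changes at most $2d$ of the squares in $Y$, each of weight $u_t$. By Minkowski's inequality in $L^p$ and Lemma 24(a) with $q=2p$, the hypothesis of Lemma 25 holds with $k=p$. Moreover, $\mu_v^2\le2\sum_i(M_{v,i}^2+H_{v,i}^2)$ at the horizon, and $\sum_{v\le u_t^2}v^{-1/2}\le2u_t$. So Cauchy–Schwarz gives $\sum_v\mu_v\le2\sqrt{u_tY_t}$. By Lemma 25(b),
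$$\Big\|\sum_v\mu_v\Big\|_p\le\sqrt{32dp}\,\big\|\sqrt{N(KT+V)}\big\|_p\le6\sqrt{dp}\,\Big(\|\sqrt{NV}\|_p+\sqrt{\|NK\|_p\|T\|_p}\Big).$$
Insert this into (6) and use
$$6\sqrt{d^3p\,\|NK\|_p\|T\|_p}\le\tfrac12\|T\|_p+18\,d^3p\,\|NK\|_p.$$
Since $\|T\|_p\le t$, we can subtract $\frac12\|T\|_p$, which proves the claim. ∎

### C.2 Proofs for Sect. 5

*Proof of Thm. 15.* Let $b_i$, $e_i$, and $\xi_i$ be the values of $b_g(s)$, $e_g(s)$, and $\xi$ in step $i$. They are $0$ after termination. Put $W_0=0$ and $W_t=f_0(n)+\max_{i\le t}b_i+\sum_{i\le t}e_i$ for $t\ge1$. Then $W$ is predictable and non-decreasing, and $W_t\le I$.

(a) Let $Y_t=W_t+\sum_{i\le t}\xi_i$. Since $e_i+\xi_i\ge0$, this process is non-decreasing, and by induction $f\le Y_t$ after step $t\ge1$. Hence $F\le Y_t$, and Lemma 25(a) applies.

(b) For each $g$, let the process $H_g$ start at $0$, change to $(H_g-\delta_g+\xi)^+$ in every $g$-step, and stay constant otherwise. By induction, $f\le W_t+\sum_gH_g$ after step $t\ge1$. So $F\le I+\sum_gH_g^*$, where $H_g^*$ is the maximum of $H_g$ up to the horizon.

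Let $\delta_g=0$. In a $g$-step, Lemma 24(a) gives $\|H_g'\|_{4p}^2\le H_g^2+4p\,\nu_g(s)$. So Lemma 25(c) with $Y=H_g^2$ and $k=2p$ yields
$$\mathbb E(H_g^*)^p\le3\,\mathbb E\big(8p\,R(g)\,\nu_g[g]\big)^{p/2}.$$
As $3^{1/p}\sqrt8\le9$, this gives the first sum.

Let $\delta_g=1$ and write $\nu=\nu_g(s)$. In a $g$-step we have $H_g'\le|(H_g-1)^++\xi|$, and thus $\|H_g'\|_q^2\le((H_g-1)^+)^2+q\nu$. The right-hand side is at most $H_g^2$ if $H_g\ge1+q\nu$, and at most $(1+q\nu)^2$ otherwise. In both cases,
$$\mathbb E(H_g')^q\le H_g^q+(1+q\nu)^q.$$
So Lemma 24(b) applies to $Y=H_g^q$, with the sum of $(1+q\nu)^q$ over the $g$-steps as the predictable process. For $\theta=p/q$, it yields $\mathbb E(H_g^*)^p\le3\,\mathbb E[R(g)^{p/q}(1+q\,\nu_g[g])^p]$. This gives the second sum. ∎

### C.3 Proofs for Sect. 6

*Proof of Thm. 18.* We use induction on the derivation. Initial transitions are used at most once. For the induction step, let $\Psi$ be the expression $J$ or $I$ from which $B$ results. It is a polynomial with non-negative coefficients, of degree at most some $m\ge1$ in runtimes and sizes that were treated earlier.

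(a) Choose $p\le1$ such that the claim holds with this exponent for all earlier quantities. By (2), $\|\Psi\|_{p/m}=O(B(n))$. Thm. 8(a) or 15(a) gives the claim with exponent $p/m$. The statement on the median follows by Markov's inequality.

(b) It suffices to consider $p\ge1$. If $B$ is the zero polynomial, then $X=0$ almost surely by (a). Otherwise $B(n)\ge B(1)>0$. The induction hypothesis with exponent $mp$ and (2) give $\|\Psi\|_p=O(B(n))$.

For a PRF, $K$ is constant and $V=0$. So Thm. 8(b) yields $\|X\|_p\le\|J\|_p+O(\sqrt{B(n)})$. For a size function, Thm. 15(b) yields
$$\|X\|_p\le\|I\|_p+O\Big(\sum_g\big\|\sqrt{R(g)}\,e_g[g]\big\|_p\Big),$$
where the sum ranges over the $g$ with non-zero noise. Since $\sqrt{R(g)}\le R(g)$, both bounds are $O(B(n))$.

(c) For $p\ge1$, (2) loses no constant factor. So the induction hypothesis gives $\|\Psi\|_p\le(1+O(n^{-1/2}))B(n)$, and it remains to bound the error terms from (b). For a PRF, the error vanishes if there is no noise. Otherwise $B(n)=\Omega(n)$, so $\sqrt{B(n)}=O(n^{-1/2}B(n))$. For a size function, let $B_R$ and $B_e$ be the polynomials substituted for $R(g)$ and $e_g[g]$. Then $B_R=\Omega(n)$ and $B_RB_e\le B$. By (2), the error for $g$ is $O(\sqrt{B_R}\,B_e)=O(n^{-1/2}B(n))$. ∎

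*Proof of Thm. 19.* Fix a horizon $t$. All runtimes are at most $t$. The dependencies among the sizes are acyclic, so by induction and (2) all $X_i$ have finite moments of every order. Put
$$\tilde X_i=1+X_i/n^{d_i}\qquad\text{and}\qquad Z=\max_i\tilde X_i^{1/w_i}\ge1.$$
Choose $0<\theta<1$ with $\sum_ja_jw_j\le\theta w_i$ for all $i$ and all monomials of $\Phi_i$. Since $X_j\le n^{d_j}Z^{w_j}$, every monomial of $\Phi_i$ is at most $n^{d_i}Z^{\theta w_i}$. For $k\ge\max_iw_i$, apply $X_i\preceq\Phi_i$ with exponent $k/w_i$. Together with Jensen's inequality, this gives
$$\mathbb EZ^k\le\sum_i\mathbb E\tilde X_i^{k/w_i}\le C\,\mathbb EZ^{\theta k}\le C\,(\mathbb EZ^k)^\theta,$$
where $C$ does not depend on the horizon, the scheduler, or the initial state. As $\mathbb EZ^k$ is finite, we obtain $\mathbb EZ^k\le C^{1/(1-\theta)}$. Since $k$ can be arbitrarily large and $X_i\le n^{d_i}Z^{w_i}$, the claim follows by letting $t\to\infty$. ∎
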